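\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hR}{\hat R_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

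\begin{document}

\title{Stable Algorithms Find Only Replica Symmetric Wells\\ of Multi-Index Empirical Risks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the local minima of non-convex empirical risks for $k$-index models with Gaussian covariates, when $n/d\to\alpha$ and $k$ is fixed. A \emph{well} is a local minimum around which the risk is strongly convex on a ball of constant radius. An algorithm is \emph{stable} if replacing one sample moves its output by $o(1)$; examples are gradient descent run for time $c\log n$ and estimators of degree $o(n)$. We prove that every well found by a stable algorithm satisfies the replica symmetric equations, together with the stability condition that governs the left edge of a block Wishart matrix. Under a non-degeneracy condition, these wells are in bijection with the stable solutions that are non-degenerate local minima of a finite-dimensional potential. If the number of local minima is subexponential, then with high probability every well is replica symmetric. The results hold for all $k$ and all $\alpha>0$.
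\end{abstract}

\section{Introduction}

Let $\cD=(x_i,y_i)_{i\in[n]}$ be i.i.d.\ samples with $x_i\sim N(0,I_d)$ and $y_i\in\R^{k_1}$, where $y_i$ depends on $x_i$ through a $k_0$-dimensional projection, $k_0\ge0$. We choose coordinates in which $x_i=(z_i,a_i)$, with $z_i\in\R^{k_0}$ and $a_i$ independent of $\omega_i:=(z_i,y_i)$. The law of $\omega=(z,y)$ is fixed, and $X=[Z,A]$ is the matrix with rows $x_i$. For $\lambda\ge0$, consider the empirical risk
\begin{equation}\label{eq:risk}
\hR(\Theta):=\frac1n\sum_{i=1}^n\ell(\Theta^\T x_i;y_i)+\frac\lambda2|\Theta|^2,\qquad\Theta\in\R^{d\times k},
\end{equation}
in the regime $n/d\to\alpha\in(0,\infty)$ with $k,k_0,k_1$ fixed. Here $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|$ will be the operator norm.

We assume that $\ell$ and its first two derivatives in $v$ are jointly continuous, that $|\nabla\ell|,\|\nabla^2\ell\|\le L$, and that $\nabla^2\ell$ is $L$-Lipschitz in $v$. We normalize $\ell(0;y)=0$. No convexity is assumed. Examples are Tukey regression and the logistic loss of a two-layer network with $k$ smooth bounded neurons.

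Identify $\R^{d\times k}$ with $\R^k\otimes\R^d$, and put $v_i=\Theta^\T x_i$, $\varphi_i=\nabla\ell(v_i;y_i)$ and $T_i=\nabla^2\ell(v_i;y_i)$. The Hessian is
\begin{equation}\label{eq:hess}
\nabla^2\hR(\Theta)=\lambda I+\frac1n\sum_{i=1}^nT_i\otimes x_ix_i^\T .
\end{equation}
When the $T_i$ are independent of $X$, this is a block Wishart matrix. Montanari and Saeed \cite{MS26b} described its left edge in terms of
\begin{align*}
K_\nu(S)&:=\int T(I+ST)^{-1}\nu(dT)-\frac1\alpha S^{-1},\\
\cP_-(\nu)&:=\big\{S\succ0:\ S^{-1}+T\succ0\text{ on }\operatorname{supp}\nu,\ \ DK_\nu(S)[W]\succ0\text{ for some }W\succ0\big\}.
\end{align*}
We will use the following consequence of Proposition 1 and Theorems 1 and 3 of their paper.

\begin{proposition}[Left of the edge \cite{MS26b}]\label{prop:MS}
Let $\nu$ be a compactly supported law on symmetric $k\times k$ matrices. Then $DK_\nu(S)$ is invertible for $S\in\cP_-(\nu)$. Let $T_1,\dots,T_n$ be deterministic, with empirical law converging weakly to $\nu$ and $\{T_i\}\to\operatorname{supp}\nu$ in Hausdorff distance. Suppose $S\in\cP_-(\nu)$ and $K_\nu(S)=uI$, and set $H=n^{-1}\sum_iT_i\otimes x_ix_i^\T-uI$. Then for some $c>0$ we have $H\succeq cI$ with probability tending to one, and $n^{-1}(\mathrm{id}\otimes\Tr)H^{-1}\to S$ in probability.
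\end{proposition}

The points of interest in statistics are produced by a learning algorithm, and there the $T_i$ depend on all of $X$. This paper asks which stable local minima an algorithm can reach.

For convex losses the minimizer is described by a finite system of equations, called replica symmetric; see \cite{EK13} for $k=1$ and \cite{AMS25} for general $k$. For non-convex losses and $k=1$, these equations describe the global minimizer under a stability condition and technical assumptions \cite{VDGK25}. For $k=1$ and $\alpha$ large enough, a Kac--Rice computation shows that they describe all non-degenerate local minima \cite{MS26a}. In general, however, one expects exponentially many local minima that violate the equations, and algorithms need not reach the global one. We show that the equations still classify the wells that stable algorithms can find.

\section{Classifying the wells of $\hR$}

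\begin{definition}[Wells]
Let $\gamma\in(0,1)$. A point $\Theta$ is a \emph{$\gamma$-well} if $\nabla\hR(\Theta)=0$, $|\Theta|\le1/\gamma$, and $\nabla^2\hR\succeq\gamma I$ on the ball of radius $\gamma$ around $\Theta$. Write $\Theta=\binom MU$ with $M\in\R^{k_0\times k}$. The \emph{order parameters} of the well are
\[
M,\qquad\Sigma:=U^\T U,\qquad S:=\frac1n(\mathrm{id}\otimes\Tr)\big(\nabla^2\hR(\Theta)^{-1}\big).
\]
\end{definition}

The Hessian is controlled on a ball because a move of size $O(d^{-1/2})$ changes any single $v_i$ by a constant. A spectral gap at one point therefore need not produce a basin of constant size. Note that a $\gamma$-well is the only critical point in its ball.

The cavity heuristic predicts that $v_i+S\varphi_i$ is Gaussian given $\omega_i$. To state this precisely, call $B=S^{-1}\succ0$ \emph{admissible} if $B+\nabla^2\ell(v;y)\succeq cI$ for some $c>0$, all $v$, and all $y$ in the support of the label. For such $B$ define
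\[
e_B(h;y):=\min_{p\in\R^k}\Big\{\ell(h+p;y)+\frac12p^\T Bp\Big\}.
\]
The minimizer $p=p(h,y)$ is bounded, and $v=h+p$ is the unique solution of $v+S\nabla\ell(v;y)=h$. With $\varphi=\nabla\ell(v;y)=-Bp$ and $T=\nabla^2\ell(v;y)$, we have
\[
\tau:=\nabla_h\varphi=T(I+ST)^{-1},\qquad J:=\nabla_hp=-(B+T)^{-1}T=-S\tau .
\]
Given $(M,\Sigma,S)$, we evaluate these at $h=M^\T z+\xi$, where $\xi\sim N(0,\Sigma)$ is independent of $\omega$.

\begin{definition}[Stable solutions]
A triple $(M,\Sigma,S)$ with $\Sigma\succeq0$ and $B=S^{-1}$ admissible is a \emph{stable solution} if
\begin{equation}\label{eq:RS}
\E\tau+\lambda I=\frac1\alpha B,\qquad\E[z\varphi^\T]+\lambda M=0,\qquad\alpha\,\E[pp^\T]=\Sigma,
\end{equation}
and
\begin{equation}\label{eq:stab}
\cT(W):=\alpha\,\E[JWJ^\T]\prec W\quad\text{for some }W\succ0 .
\end{equation}
Let $\cR_\kappa$ be the compact set of stable solutions such that $\|M\|,\|\Sigma\|,\|S\|,\|B\|\le1/\kappa$, $B+\nabla^2\ell\succeq\kappa I$, and $\cT(W)\preceq(1-\kappa)W$ for some $\kappa I\preceq W\preceq I$.

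A well is \emph{$\eta$-close to $\cR_\kappa$} if there is a solution in $\cR_\kappa$ such that the order parameters are within $\eta$ of it, and $n^{-1}\sum_i\delta_{(v_i,\omega_i)}$ is within $\eta$ of its law of $(v,\omega)$ in the bounded Lipschitz metric.
\end{definition}

If $\nu$ is the law of $T$, the first equation in \eqref{eq:RS} reads $K_\nu(S)=-\lambda I$, and \eqref{eq:stab} reads $S\in\cP_-(\nu)$.

\begin{definition}[Stable algorithms]
An algorithm is a sequence of measurable maps $\cA(\cD)\in\R^{d\times k}$, which may also depend on an independent seed. It is \emph{stable} if $|\cA(\cD)-\cA(\cD^{(i)})|\to0$ in probability. Here $i$ is uniform on $[n]$, $\cD^{(i)}$ is $\cD$ with sample $i$ redrawn, and the seed is kept. The algorithm \emph{finds} a $\gamma$-well if its output is within $\gamma/20$ of that well.
\end{definition}

This is a weak form of the stability used in learning theory \cite{BE02}. No rate is required.

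\begin{theorem}[Wells found by stable algorithms]\label{thm:alg}
For every $\gamma\in(0,1)$ there are $\kappa,\eta_0>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For every stable algorithm and every $\eta>0$, the probability that it finds a $\gamma$-well which is not $\eta$-close to $\cR_\kappa$ tends to zero.
\item[(b)] For any two stable algorithms, the probability that they find distinct $\gamma$-wells whose order parameters are within $\eta_0$ of each other tends to zero.
\end{enumerate}
\end{theorem}

In particular, if there is no stable solution, then no stable algorithm finds a well. To say which solutions occur, define
\[
\cE(M,\Sigma,B):=\E\,e_B(M^\T z+\xi;y)-\frac1{2\alpha}\Tr(B\Sigma)+\frac\lambda2\Tr(M^\T M+\Sigma),
\]
and let $\cF(M,\Sigma)$ be the supremum of $\cE$ over admissible $B$. For $\Sigma\succ0$, Eq.~\eqref{eq:RS} says that $\nabla\cE=0$. The function $\cE$ is concave in $B$. Its second derivative in a symmetric direction $N$ is $-\E[(Np)^\T(B+T)^{-1}Np]$, which is negative at a solution with $\Sigma\succ0$. Near such a solution the maximizer $B$ is therefore unique and $\cF$ is $C^2$.

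\begin{theorem}[Which solutions occur]\label{thm:class}
Let $r=(M,\Sigma,S)$ be a stable solution with $\Sigma\succ0$ and $\E T^2\succ0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\nabla^2\cF(M,\Sigma)\succ0$.
\item[(ii)] For some $\gamma$, a stable algorithm finds a $\gamma$-well with probability tending to one, and the order parameters of this well converge to $r$ in probability.
\item[(iii)] There are $\gamma$ and a stable algorithm such that, for every $\eta>0$, the probability of finding a $\gamma$-well with order parameters within $\eta$ of $r$ does not tend to zero.
\end{enumerate}
\end{theorem}

The last theorem concerns all wells and involves no algorithm. Let $\mathcal N_\gamma$ be the least number of balls of radius $\gamma/12$ that cover the local minima of $\hR$ in $\{|\Theta|\le2/\gamma\}$.

\begin{theorem}[Other wells require exponential complexity]\label{thm:exp}
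Let $\gamma,\kappa,\eta_0$ be as in Theorem \ref{thm:alg} and let $\eta>0$. Let $\mathcal B$ be the event that some $\gamma$-well is not $\eta$-close to $\cR_\kappa$, or that two distinct $\gamma$-wells have order parameters within $\eta_0$. There are $c,C>0$ such that
\[
\P(\mathcal B)\le\P(\mathcal N_\gamma>e^{cn})+Ce^{-cn}.
\]
\end{theorem}

So if the number of local minima is subexponential, then with high probability all $\gamma$-wells are replica symmetric, and each solution is carried by at most one of them.

The closest earlier result on algorithms is that of Huang and Sellke \cite{HS25}. They prove that low-degree algorithms, and Langevin dynamics on bounded time scales, do not find stable local optima of certain spin glasses. In \eqref{eq:risk} some wells can be found, and the problem is to determine which. The first-moment approach of \cite{AMS25,MS26a} requires a global inequality for the Kac--Rice rate function, and Theorems \ref{thm:alg} and \ref{thm:class} need no such input. Mean-field theory \cite{CCM21} describes gradient flow on bounded time intervals, and \cite{MZ24,MZ26} study the values achievable by message passing.

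Several of our tools have precedents. Gaussian integration by parts was used to analyze convex estimators by Bellec \cite{Bel22}. We apply it to a small random block of samples, through the change of variables behind Ramer's formula \cite{Ram74}. The construction in Theorem \ref{thm:class} uses Bolthausen's iteration \cite{Bol14}, whose matrix version under a condition like \eqref{eq:stab} appears in \cite{MZ24}. Proving local convexity after conditioning on the iterates is an idea of Celentano \cite{Cel24}.

\begin{remark}[Scope]
The algorithm in Theorem \ref{thm:class}(ii) is told which coordinates are $z$. It shows that the well exists and that stability is no obstruction to finding it. We do not claim that gradient descent reaches this well, nor do we prove the conjecture of \cite{MS26a} on the threshold for trivialization of the whole landscape. Degenerate solutions, for instance those with singular $\Sigma$, are covered by Theorems \ref{thm:alg} and \ref{thm:exp} but not by Theorem \ref{thm:class}.
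\end{remark}

\section{Proofs of Theorems \ref{thm:alg} and \ref{thm:exp}}

Both theorems follow from one estimate, which is proved in the next section. It says that a well is replica symmetric if a short list of guesses for its location can be made without seeing a random block of the samples. Below, $c,C$ are positive constants that do not depend on $n$, and $C_0$ is a constant such that $\|X\|\le C_0\sqrt n$ with probability at least $1-Ce^{-cn}$.

\begin{theorem}\label{thm:list}
Fix $\gamma\in(0,1)$. There are $\kappa,\eta_0>0$, and for every $\eta>0$ there are $c,C>0$, such that the following holds for all $1\le m\le n$. Let $\cI$ be a uniform $m$-subset of $[n]$ and $\varsigma$ an auxiliary random variable, with $\cD,\cI,\varsigma$ independent. Let $\hat\Theta,\hat\Theta'$ be functions of $(\cD,\varsigma)$. Let $\cL$ be a set of at most $e^{cm}$ points that is a function of $\cI$, $\varsigma$ and the samples outside $\cI$. Call a point \emph{listed} if it is a $\gamma$-well within $\gamma/6$ of $\cL$. Then each of the following events has probability at most $Ce^{-cm}$:
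\begin{enumerate}
\item[(a)] $\hat\Theta$ is listed and is not $\eta$-close to $\cR_\kappa$;
\item[(b)] $\hat\Theta\ne\hat\Theta'$ are both listed, and their order parameters are within $\eta_0$ of each other.
\end{enumerate}
\end{theorem}

Let $\cD^\cI$ be $\cD$ with the samples in $\cI$ redrawn. The fresh samples and the seeds are included in $\varsigma$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Fix $m$ and redraw the samples of $\cI$ one at a time, in random order. Each consecutive pair of data sets has the law of $(\cD,\cD^{(i)})$. Hence $|\cA(\cD)-\cA(\cD^\cI)|\to0$ in probability. Apply Theorem \ref{thm:list}(a) with $\cL=\{\cA(\cD^\cI)\}$ and with $\hat\Theta$ the well found by $\cA(\cD)$, if there is one. The limit superior of the probability in (a) is at most $Ce^{-cm}$. Now let $m\to\infty$. Part (b) follows in the same way from a list of two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
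Take $m=\lceil\eps n\rceil$ and let $\hR'$ be the risk for $\cD^\cI$. Suppose both design matrices have norm at most $C_0\sqrt n$. Since $\nabla\ell$ is bounded, $\sup_\Theta|\nabla\hR-\nabla\hR'|\le C\sqrt{m/n}$. If $\Theta$ is a $\gamma$-well of $\hR$ and $|\Theta'-\Theta|=\gamma/12$, then for small $\eps$ and large $n$,
\[
\ip{\nabla\hR'(\Theta')}{\Theta'-\Theta}\ge\gamma(\gamma/12)^2-C\gamma\sqrt\eps>0 .
\]
So $\hR'$ has a local minimum within $\gamma/12$ of $\Theta$. Let $\cL$ be the centers of an optimal cover for $\hR'$ if there are at most $e^{cm}$ of them, and let $\cL$ be empty otherwise. In the first case every $\gamma$-well of $\hR$ is listed. Since $\hR'$ has the law of $\hR$, the claim follows from Theorem \ref{thm:list}, applied to wells that witness $\mathcal B$.
\end{proof}

\paragraph{A contraction property.}
The next lemma is the form in which we use \eqref{eq:stab}. Fix a solution in $\cR_\kappa$ with its matrix $W$, and put $\|\Delta\|_W:=\|W^{-1/2}\Delta W^{-1/2}\|$. Let $\xi^1,\xi^2\sim N(0,\Sigma)$ be jointly Gaussian and independent of $\omega$, with $\E[\xi^1\xi^{2\T}]=Q$. Define
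\[
\cC(Q):=\alpha\,\E\big[p(M^\T z+\xi^1,y)\,p(M^\T z+\xi^2,y)^\T\big].
\]

\begin{lemma}\label{lem:contr}
For every $k\times k$ matrix $\Delta$ we have $\|\cT(\Delta)\|_W\le(1-\kappa)\|\Delta\|_W$. Moreover,
\[
\|\Sigma-\cC(Q)\|_W\le(1-\kappa)\|\Sigma-Q\|_W .
\]
\end{lemma}

\begin{proof}
Let $(J_1,J_2)$ be any coupling of two copies of $J$. For unit vectors $u_1,u_2$, Cauchy--Schwarz gives
\[
\alpha\big|u_1^\T W^{-1/2}\E[J_1\Delta J_2^\T]W^{-1/2}u_2\big|\le\|\Delta\|_W\prod_{j=1,2}\big(u_j^\T W^{-1/2}\cT(W)W^{-1/2}u_j\big)^{1/2}\le(1-\kappa)\|\Delta\|_W .
\]
The first claim is the case $J_1=J_2$. For the second, let $\Delta=\Sigma-Q$. Each $Q+s\Delta$ with $s\in[0,1]$ is a valid cross-covariance, and Gaussian interpolation gives $\frac d{ds}\cC(Q+s\Delta)=\alpha\E[J_1\Delta J_2^\T]$ for such a coupling. Integrate in $s$ and use $\cC(\Sigma)=\Sigma$.
\end{proof}

\paragraph{Some consequences.}

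\begin{corollary}[Gradient descent and low-degree estimators]
There is $c>0$ such that Theorem \ref{thm:alg} applies to the following algorithms.
\begin{enumerate}
\item Gradient descent with step size $s$, run for $t$ steps with $st\le c\log n$, from an initialization independent of the data.
\item Any $\cA$ with $\E|\cA|^2=O(1)$ that is a sum of functions of at most $D=o(n)$ samples each. This includes polynomials of degree $o(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
On $\{\|X\|\le C_0\sqrt n\}$ the gradient is $C$-Lipschitz, and redrawing one sample changes it by at most $Cn^{-1/2}$. So the final iterate moves by at most $Ce^{Cst}n^{-1/2}\to0$. In the second case the Efron--Stein decomposition gives $\sum_i\E|\cA(\cD)-\cA(\cD^{(i)})|^2\le2D\,\E|\cA|^2$.
\end{proof}

This gives a dichotomy for gradient descent with a small step size. Suppose that at some deterministic time $st\le c\log n$ the iterate has norm at most $1/(2\gamma)$ and gradient of norm at most $\gamma^2/20$. One possibility is that the Hessian has an eigenvalue below $\gamma$ at some point within distance $2\gamma$. Otherwise the iterate is within $\gamma/20$ of a $\gamma$-well and converges to it. Up to an event of vanishing probability, that limit is described by \eqref{eq:RS} and \eqref{eq:stab}.

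\begin{corollary}[No uninformative wells]
Suppose $\ell(-v;y)=\ell(v;y)$. For every $\gamma$ there is $c>0$ such that the probability that a stable algorithm finds a nonzero $\gamma$-well with $|M|\le c$ tends to zero. If the labels are independent of the covariates, then for every $\alpha$ no stable algorithm finds a nonzero well.
\end{corollary}

\begin{proof}
At a solution with $M=0$, $p$ is odd in $\xi$, so $\cC(0)=0$. Lemma \ref{lem:contr} then forces $\Sigma=0$. By compactness of $\cR_\kappa$, a well that is close enough to $\cR_\kappa$ and has $|M|$ small enough has norm less than $\gamma$. The origin is a critical point, so the well is the origin. The last claim is the case $k_0=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:list}}

For later use we allow the more general regularizer $\frac12\Tr(\Theta\Lambda\Theta^\T)+\ip{\Lambda_0}M$, where $\Lambda$ is symmetric. The first two equations of \eqref{eq:RS} then become
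\begin{equation}\label{eq:RStilt}
\E\tau+\Lambda=B/\alpha,\qquad\E[z\varphi^\T]+M\Lambda+\Lambda_0=0 .
\end{equation}
For $H=\Lambda\otimes I+n^{-1}\sum_iT_i\otimes x_ix_i^\T\succ0$, write
\[
G=H^{-1},\qquad S=\frac1n(\mathrm{id}\otimes\Tr)G,\qquad\Gamma_i=\frac1n(I\otimes x_i^\T)G(I\otimes x_i).
\]

\paragraph{Integration by parts on an arbitrary open set.}
A given well exists only for some values of the data, and these may have small probability. We therefore need a form of Stein's identity that has no boundary terms.

\begin{lemma}\label{lem:div}
Let $O\subset\R^N$ be open and let $F:O\to\R^N$ be $C^1$. Suppose that $|F(g)-F(g')|\le K|g-g'|$ for all $g,g'\in O$, and that $|F|^2+|DF|^2\le V$ on $O$. If $g\sim N(0,I_N)$, then
\[
\P\big(g\in O,\ |\ip g{F(g)}-\operatorname{div}F(g)|\ge t\big)\le2\exp\Big(-\min\Big\{\frac{t^2}{4V},\frac t{4K}\Big\}\Big).
\]
\end{lemma}

\begin{proof}
For $|s|\le1/(2K)$ the map $g\mapsto g+sF(g)$ is injective on $O$. Its image has Gaussian measure at most one, so
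\[
\E\Big[1_O\det(I+sDF)\,e^{-s\ip gF-s^2|F|^2/2}\Big]\le1 .
\]
Since $\|sDF\|\le1/2$, the power series of the logarithm gives $\log\det(I+sDF)\ge s\operatorname{div}F-s^2|DF|^2$. Hence $\E[1_O\,e^{-s(\ip gF-\operatorname{div}F)}]\le e^{s^2V}$. Apply Markov's inequality with $s=\pm\min\{t/(2V),1/(2K)\}$.
\end{proof}

The next lemma holds simultaneously for all weights $T_i$, so it applies to weights that depend on the data. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:res}
Fix $\Lambda$, $L$ and $\gamma,\eta>0$. With probability at least $1-Ce^{-cn}$, every choice of symmetric $T_i$ with $\|T_i\|\le L$ and $H\succeq\gamma I$ satisfies
\[
\frac1n\sum_{i=1}^n\big\|\Gamma_i^{-1}-S^{-1}-T_i\big\|\le\eta .
\]
\end{lemma}

Call the data \emph{$\eta$-typical} if all of the following hold:
\begin{itemize}
\item $\|X\|\le C_0\sqrt n$, $d/2\le|x_i|^2\le2d$ for all $i$, and $|\ip{x_i}{x_j}|\le\eta d$ for all $i\ne j$;
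\item every $y_i$ lies in the support of $y$, and the empirical law of the $\omega_i$ is within $\eta$ of the law of $\omega$ in the bounded Lipschitz metric;
\item the conclusion of Lemma \ref{lem:res} holds for $(\Lambda,\gamma)$ and for $(\Lambda-\frac\gamma2I,\frac\gamma2)$.
\end{itemize}
This event has probability at least $1-Ce^{-cn}$.

\paragraph{A listed well satisfies a Stein equation.}
Let $\psi(v,\omega)$ be a smooth, compactly supported function with values in $\R^k$. At a critical point with positive definite Hessian $H$, define
\[
s_i(\psi):=\psi(v_i,\omega_i)^\T\big(v_i-M^\T z_i+S\varphi_i\big)-\Tr\big(\nabla_v\psi(v_i,\omega_i)(I-\Gamma_iT_i)\Sigma\big).
\]

\begin{lemma}\label{lem:stein}
Fix $\psi$ and $\eta>0$. There are $c,C>0$ such that, in the setting of Theorem \ref{thm:list}, the following event has probability at most $Ce^{-cm}$: the point $\hat\Theta$ is a $\gamma$-well within $\gamma/3$ of $\cL$, and $|n^{-1}\sum_{i\le n}s_i(\psi)|>\eta$.
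\end{lemma}

\begin{proof}
We may assume that $n$ is large and that $\|X\|\le C_0\sqrt n$. The numbers $s_i(\psi)$ at $\hat\Theta$ are then bounded by $C$, and they are independent of $\cI$. By Hoeffding's inequality for sampling without replacement, their average over $\cI$ is within $\eta/2$ of their full average, except with probability $2e^{-cm}$. It remains to control the average over $\cI$.

Condition on $\cI$, $\varsigma$, the samples outside $\cI$, and $(\omega_i)_{i\in\cI}$. The list is now fixed, and $A_\cI=(a_i)_{i\in\cI}$ is a standard Gaussian matrix. Fix $\bar\Theta\in\cL$; we may assume $|\bar\Theta|\le2/\gamma$. Let $O$ be the set of values of $A_\cI$ for which
\begin{itemize}
\item $\|X\|<2C_0\sqrt n$;
\item $\nabla^2\hR\succ\frac\gamma2I$ on the closed ball of radius $\gamma/2$ around $\bar\Theta$;
\item $\hR$ has a critical point $\Theta(A_\cI)$ in the interior of this ball.
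\end{itemize}
By the implicit function theorem, $O$ is open and $\Theta(\cdot)$ is $C^1$. If $\hat\Theta$ is a $\gamma$-well within $\gamma/3$ of $\bar\Theta$, then $A_\cI\in O$ and $\hat\Theta=\Theta(A_\cI)$.

For $A_\cI,A_\cI'\in O$, the two gradients differ on the ball by at most $Cn^{-1}(\sqrt m+\sqrt n)|A_\cI-A_\cI'|$. Strong convexity gives
\[
|\Theta(A_\cI)-\Theta(A'_\cI)|\le Cn^{-1/2}|A_\cI-A'_\cI| .
\]
It follows that $(v_i)_{i\in\cI}$ is a $C$-Lipschitz function on $O$.

Define a vector field on $O$ by $F_i=U\psi_i$ for $i\in\cI$, where $\psi_i=\psi(v_i,\omega_i)$. It is $C$-Lipschitz and $|F|^2\le Cm$. Its differential is the sum of two maps. The map $(U\,d\psi_i)_i$ has rank at most $mk$ and norm at most $C$. The map $(dU\,\psi_i)_i$ has rank at most $dk$ and norm at most $C\sqrt{m/n}$. Therefore $|DF|^2\le Cm$.

We now compute the divergence. Let $e_j$ run over the coordinate vectors of the $a$-block, let $u_j\in\R^k$ be the corresponding row of $U$, and put $\partial_{ij}=\partial/\partial a_{ij}$. Differentiating $\nabla\hR(\Theta)=0$ gives
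\begin{align*}
\partial_{ij}\Theta&=-\frac1nG\big(\varphi_i\otimes e_j+T_iu_j\otimes x_i\big),\\
\partial_{ij}v_i&=(I-\Gamma_iT_i)u_j-\frac1n(I\otimes x_i^\T)G(\varphi_i\otimes e_j).
\end{align*}
Since $(F_i)_j=u_j^\T\psi_i$, we obtain
\begin{align*}
\sum_j\partial_{ij}(F_i)_j&=\sum_j(\psi_i\otimes e_j)^\T\partial_{ij}\Theta+\sum_ju_j^\T\nabla_v\psi_i\,\partial_{ij}v_i\\
&=-\psi_i^\T S\varphi_i+\Tr\big(\nabla_v\psi_i(I-\Gamma_iT_i)\Sigma\big)+O(n^{-1/2}).
\end{align*}
The error consists of two terms bounded by $C|U|\,\|G\|\,|x_i|/n$, and of the $k_0$ coordinates missing from the partial trace, which contribute $O(1/n)$. Also $\ip{a_i}{F_i}=\psi_i^\T(v_i-M^\T z_i)$. Thus
\[
\ip{A_\cI}F-\operatorname{div}F=\sum_{i\in\cI}s_i(\psi)+O(mn^{-1/2}).
\]
By Lemma \ref{lem:div}, the event that $A_\cI\in O$ and $|\sum_{i\in\cI}s_i(\psi)|\ge\eta m/2$ has probability at most $2e^{-c'm}$. A union bound over $\cL$, with $c\le c'/2$, finishes the proof.
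\end{proof}

\paragraph{The Stein equation forces a stable solution.}

\begin{lemma}\label{lem:det}
There is $\kappa>0$ with the following property. For every $\eta>0$ there are $\eta'>0$, $n_0$ and a finite set $\Psi$ of test functions such that, if $n\ge n_0$ and the data are $\eta'$-typical, then every $\gamma$-well with $\max_{\psi\in\Psi}|n^{-1}\sum_is_i(\psi)|\le\eta'$ is $\eta$-close to $\cR_\kappa$.
\end{lemma}

\begin{proof}
Fix a countable family of test functions that is $C^1$-dense among those supported in any given ball. Consider $\gamma$-wells, along a sequence $n\to\infty$ of $o(1)$-typical data sets, such that $n^{-1}\sum_is_i(\psi)\to0$ for every $\psi$ in the family. It suffices to show that a subsequence converges to an element of $\cR_\kappa$, for a $\kappa$ that does not depend on the sequence.

We have $\gamma I\preceq H\preceq CI$, so the eigenvalues of $S$ and of $\Gamma_i$ lie in $[c,C]$. The same is true of the matrices $S',\Gamma_i'$ built from $H-\frac\gamma2I$, and $S'\succeq S$. Also $n^{-1}\sum_i(|v_i|^2+|z_i|^2)\le C$. Pass to a subsequence along which $M,\Sigma,S,S'$ and the empirical law of $(v_i,\omega_i)$ converge. We keep the same names for the limits, write $\E$ for the limiting law, and put $B=S^{-1}$, $B'=S'^{-1}$.

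\emph{Step 1: $B$ is admissible.} Fix $v'\in\R^k$ and $K<\infty$, and take any $i$ with $|v_i|\le K$. The point $\Theta+x_i(v'-v_i)^\T/|x_i|^2$ is at distance $o(1)$ from $\Theta$. Moving to it changes $v_i$ to $v'$ and changes every other $v_j$ by $o(1)$. With $T'=\nabla^2\ell(v';y_i)$, it follows that
\[
H+\frac1n(T'-T_i)\otimes x_ix_i^\T\succeq\frac\gamma2I .
\]
For $w\in\R^k$, test this on $u=n^{-1/2}G(I\otimes x_i)\Gamma_i^{-1}w$. We have $u^\T Hu=w^\T\Gamma_i^{-1}w$ and $n^{-1/2}(I\otimes x_i^\T)u=w$, so $|u|\ge c|w|$. Hence $\Gamma_i^{-1}-T_i+T'\succeq cI$, with $c$ independent of $K$ and $v'$. By Lemma \ref{lem:res}, the limit satisfies $B+\nabla^2\ell(v';y)\succeq cI$ for almost every $y$. By continuity this holds on the whole support of $y$.

\emph{Step 2: the equation for $S$, and stability.} The partial trace of $HG=I$ is $n\Lambda S+\sum_iT_i\Gamma_i=dI$. By Lemma \ref{lem:res}, its limit is $\Lambda S+\E[T(B+T)^{-1}]=I/\alpha$. This is the first equation of \eqref{eq:RStilt}. The same argument for $H-\frac\gamma2I$ shows that $B'+T\succeq cI$ almost surely, and that
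\[
\E\tau'+\Lambda-\frac\gamma2I=\frac1\alpha B',\qquad\tau':=T(I+S'T)^{-1}.
\]
For any matrix $Y$, completing the square gives $\tau'\preceq(I+Y)^\T T(I+Y)+Y^\T B'Y$. The corresponding relation for $\tau$ and $B$ is an equality at $Y=J$. With $D=B-B'\succeq0$, we get $\tau'\preceq\tau-J^\T DJ$. Subtracting the two equations yields
\[
\alpha\,\E[J^\T DJ]\preceq D-\frac{\alpha\gamma}2I .
\]
Put $W=SDS$. Since $J=-S\tau$, this says $\cT(W)\preceq W-\frac{\alpha\gamma}2S^2$. In particular $cI\preceq W\preceq CI$ and $\cT(W)\preceq(1-c)W$.

\emph{Step 3: the cavity field is Gaussian.} Let $h=v+S\varphi$ and $\xi=h-M^\T z$. Since $I-(B+T)^{-1}T=(I+ST)^{-1}$, Lemma \ref{lem:res} shows that in the limit
\[
\E[\psi^\T\xi]=\E\Tr\big(\nabla_v\psi\,(I+ST)^{-1}\Sigma\big).
\]
By approximation, this holds for every compactly supported $\psi$ such that $\psi$ and $\nabla_v\psi$ are continuous. Take $\psi(v,\omega)=\chi(v+S\nabla\ell(v;y)-M^\T z,\omega)$ with $\chi$ smooth and compactly supported. Then $\nabla_v\psi=\nabla_\xi\chi\,(I+ST)$, so
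\[
\E[\chi(\xi,\omega)^\T\xi]=\E\Tr\big(\nabla_\xi\chi(\xi,\omega)\Sigma\big).
\]
Since $\E|\xi|<\infty$, we may take the components of $\chi$ to be $e^{\mathrm it^\T\xi}f(\omega)$ with $f$ bounded and smooth. The function $\phi(t)=\E[e^{\mathrm it^\T\xi}f(\omega)]$ then solves $\nabla\phi=-\Sigma t\,\phi$. Hence $\xi\sim N(0,\Sigma)$ is independent of $\omega$. By Step 1, $v=h+p(h,y)$.

\emph{Step 4: stationarity.} The $M$-block of $\nabla\hR(\Theta)=0$ gives the second equation of \eqref{eq:RStilt}. The $U$-block, multiplied by $U^\T$, gives $\E[(\xi-S\varphi)\varphi^\T]+\Sigma\Lambda=0$. These limits are justified because $\varphi$ is bounded and $v,z$ are bounded in $L^2$. Gaussian integration by parts gives $\E[\xi\varphi^\T]=\Sigma\,\E\tau$. With Step 2 we find $\Sigma B/\alpha=S\,\E[\varphi\varphi^\T]$, which is $\Sigma=\alpha\E[pp^\T]$.

The constants that enter the definition of $\cR_\kappa$ depend only on $\gamma$ and on the model.
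\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Part (a) follows from Lemmas \ref{lem:stein} and \ref{lem:det}, even with $\gamma/3$ in place of $\gamma/6$.

For (b), consider the doubled model, with $2k$ indices and loss $\ell(v^1;y)+\ell(v^2;y)$. If $\hat\Theta$ and $\hat\Theta'$ are listed, then $(\hat\Theta,\hat\Theta')$ is a $\gamma'$-well of this model with $\gamma'=\gamma/\sqrt2$, and it lies within $\gamma'/3$ of $\cL\times\cL$. Its parameter $S$ is block diagonal. By (a), except with probability $Ce^{-cm}$, it is as close as we wish to a fixed compact set of stable solutions of the doubled model.

Take a solution in this set of the form
\[
(M,M),\qquad\begin{pmatrix}\Sigma&Q\\Q^\T&\Sigma\end{pmatrix},\qquad\begin{pmatrix}S&0\\0&S\end{pmatrix}.
\]
The diagonal blocks of \eqref{eq:RS} and \eqref{eq:stab} show that $(M,\Sigma,S)$ is a stable solution of the original model. The off-diagonal block of the last equation in \eqref{eq:RS} is $Q=\cC(Q)$. By Lemma \ref{lem:contr}, $Q=\Sigma$.

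For the two wells, with $Q=U^\T U'$,
\[
|\hat\Theta-\hat\Theta'|^2=|M-M'|^2+\Tr(\Sigma+\Sigma'-2Q).
\]
By compactness this is less than $\gamma^2$ if $\eta_0$ and the distance to the solution set are small enough. Then $\hat\Theta=\hat\Theta'$.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}

The implication (ii)$\Rightarrow$(iii) is immediate.

\paragraph{Proof that (iii) implies (i).}
We use the coordinates $q=(M,M^\T M+\Sigma)$. Positivity of the Hessian of $\cF$ at a critical point does not depend on the choice of coordinates. Let $q_*$ correspond to $r$, and write $q(\Theta)=(M,\Theta^\T\Theta)$.

Let $\Theta$ be a $\gamma$-well found by the algorithm, and let $\delta$ be small. The tilted risk $\hR+\ip\delta{q(\cdot)}$ has a $(\gamma/2)$-well $\Theta_\delta$ with $|\Theta_\delta-\Theta|\le C|\delta|$. The points $\Theta$ and $\Theta_\delta$ minimize the two risks over the same ball, so
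\[
\ip\delta{q(\Theta_\delta)-q(\Theta)}\le0 .
\]
The tilted risk has the form allowed in the previous section. With high probability, whenever $\Theta$ is found, $\Theta_\delta$ is within $\gamma/12$ of $\cA(\cD^\cI)$. As in the proof of Theorem \ref{thm:alg}, $\Theta_\delta$ is then close to a compact set of solutions of the tilted equations, up to an event of vanishing probability.

Now use (iii) with $\eta\to0$. By compactness we obtain a solution of the tilted equations whose coordinates $q_\delta$ satisfy
\[
|q_\delta-q_*|\le C|\delta|,\qquad\ip\delta{q_\delta-q_*}\le0 .
\]
Its matrix $B$ is a critical point of the concave function $B\mapsto\cE$, and hence the maximizer. The other two equations therefore say that $\nabla\cF(q_\delta)=-\delta$.

Put $\delta=s\delta_0$, and let $x$ be a limit point of $(q_\delta-q_*)/s$ as $s\downarrow0$. Then $\nabla^2\cF(q_*)x=-\delta_0$ and $\ip{\delta_0}x\le0$. Since $\delta_0$ is arbitrary, $\nabla^2\cF(q_*)$ is invertible and its inverse is positive semidefinite. This proves (i). \qed

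\medskip
In the rest of the section we assume (i) and prove (ii). Fix $\kappa$ such that $r\in\cR_\kappa$.

\paragraph{A finite-dimensional quadratic form.}
For $\dot M\in\R^{k_0\times k}$ and $Y,N\in\R^{k\times k}$, put $g_0=\dot M^\T z+Y^\T\xi$ and
\begin{align*}
\cQ(\dot M,Y;N):={}&\E\min_{e\in\R^k}\Big\{(g_0+e)^\T T(g_0+e)+e^\T Be+2p^\T Ne\Big\}\\
&-\frac2\alpha\Tr(NY^\T\Sigma)+\Tr\Big(\Big(\lambda I-\frac1\alpha B\Big)Y^\T\Sigma Y\Big)+\lambda|\dot M|^2 .
\end{align*}

\begin{lemma}\label{lem:Q}
For every $(\dot M,Y)$ there is $N$ with $|N|\le C|(\dot M,Y)|$ and $\cQ(\dot M,Y;N)\ge c|(\dot M,Y)|^2$.
\end{lemma}

\begin{proof}
The function $\cQ$ is a quadratic form in $(\dot M,Y,N)$. By homogeneity and compactness, it suffices to make it positive for each $(\dot M,Y)\ne0$.

For symmetric $N$, expanding the minimum that defines $e_B$ shows that $\cQ$ is the second derivative at $s=0$ of
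\[
s\mapsto\cE\big(M+s\dot M,\ (I+sY)^\T\Sigma(I+sY),\ B+sN\big).
\]
Since $\nabla\cE=0$, this is the form $\nabla^2\cE$ evaluated at $(\dot M,Y^\T\Sigma+\Sigma Y,N)$. Its maximum over symmetric $N$ is the form $\nabla^2\cF$ evaluated at $(\dot M,Y^\T\Sigma+\Sigma Y)$. By (i), the maximum is positive unless $\dot M=0$ and $\Delta:=\Sigma Y$ is antisymmetric.

In the remaining case $\cQ(0,Y;0)=0$, and the minimizer at $N=0$ is $e=JY^\T\xi$. The gradient of $\cQ$ with respect to a general $N$, at $N=0$, is $2\E[p(JY^\T\xi)^\T]-2\Delta/\alpha$. Integration by parts gives
\[
\E[p_a(JY^\T\xi)_b]=\sum_{j,l}\Delta_{jl}\,\E\big[\partial_jp_a\,\partial_lp_b+p_a\,\partial_j\partial_lp_b\big]=\E[J\Delta J^\T]_{ab},
\]
where the second term vanishes by antisymmetry. The gradient is therefore $\frac2\alpha(\cT(\Delta)-\Delta)$, which is nonzero by Lemma \ref{lem:contr}. A small $N$ in this direction makes $\cQ$ positive.
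\end{proof}

\paragraph{An approximate critical point.}
Let $U^0=0$, and let $\Xi^0\in\R^{n\times k}$ have i.i.d.\ $N(0,\Sigma)$ rows, drawn as a seed. For $s\ge0$ define
\begin{equation}\label{eq:AMP}
P^s=p(ZM+\Xi^s,y),\qquad U^{s+1}=\alpha\Big(\frac1nA^\T P^s-U^s\,\E J^\T\Big),\qquad\Xi^{s+1}=AU^{s+1}-P^s,
\end{equation}
where $p$ acts on rows. Put $\Theta^t=\binom M{U^t}$.

The function $p$ is bounded and uniformly Lipschitz in $h$, so state evolution for matrix-valued message passing \cite{JM13,GB23} applies. It gives the following limits in probability, for each fixed $t$. The empirical law of the rows of $(Z,y,\Xi^0,\dots,\Xi^t)$ converges to the law of $(\omega,\xi^0,\dots,\xi^t)$, and the second moments of $Z$ and the $\Xi^s$ converge too. The $\xi^s$ are centered, jointly Gaussian and independent of $\omega$, and $\xi^0$ is independent of the others. With $p^s=p(M^\T z+\xi^s,y)$,
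\begin{equation}\label{eq:SE}
U^{s\T}U^{s'}\to\E[\xi^s\xi^{s'\T}]=\alpha\,\E\big[p^{s-1}(p^{s'-1})^\T\big],\qquad s,s'\ge1 .
\end{equation}
By \eqref{eq:RS}, every $\xi^s$ has covariance $\Sigma$.

The matrices $Q_s=\E[\xi^s(\xi^{s+1})^\T]$ satisfy $Q_{s+1}=\cC(Q_s)$. By Lemma \ref{lem:contr} they converge geometrically to $\Sigma$. Write $o_t(1)$ for a quantity that vanishes when $n\to\infty$ and then $t\to\infty$. Then $|U^{t+1}-U^t|$ and $n^{-1/2}|P^t-P^{t-1}|$ are $o_t(1)$, with limits that decay geometrically in $t$.

Since $X\Theta^t=ZM+\Xi^t+P^{t-1}$, the matrix with rows $\varphi_i$ at $\Theta^t$ equals $-P^tB$ up to an error of norm $o_t(1)\sqrt n$. By \eqref{eq:AMP} and \eqref{eq:RS},
\[
-\frac1nA^\T P^tB=-\frac1\alpha U^{t+1}B+U^t\,\E\tau=-\lambda U^t+o_t(1).
\]
The second equation of \eqref{eq:RS} handles the $M$-block. Hence
\begin{equation}\label{eq:grad}
|\nabla\hR(\Theta^t)|=o_t(1).
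\end{equation}

We also need that the covariance of $(\xi^0,\dots,\xi^s)$ is nonsingular for every $s$. Assume this for $s$, and suppose $\sum_{j\le s'}w_j^\T p^j=0$ with $s'\le s$ and $w_{s'}\ne0$. Given $\omega$ and the earlier fields, $\xi^{s'}$ has a positive density. So $w_{s'}^\T p(h,y)$ is constant in $h$ for almost every $y$. Then $\tau Sw_{s'}=0$, and hence $TSw_{s'}=0$ almost surely, which contradicts $\E T^2\succ0$. By \eqref{eq:SE}, the claim holds for $s+1$.

\paragraph{Strong convexity around the iterate.}

\begin{lemma}\label{lem:convex}
There are $\gamma_0,\rho>0$ such that, for every large fixed $t$, with probability tending to one, $\nabla^2\hR\succeq\gamma_0I$ on the ball of radius $\rho$ around $\Theta^t$.
\end{lemma}

\begin{proof}
We choose a small $\beta>0$, then a small $\eps>0$, then $\rho$, and finally $t$. Constants $c,C$ do not depend on these choices.

Let $T_i$ be $\nabla^2\ell(\,\cdot\,;y_i)$ evaluated at row $i$ of $ZM+\Xi^t+P^t$. Put $T_-=\kappa I-B$, so that $\nabla^2\ell\succeq T_-$. For $\cJ\subset[n]$ of size $\lceil\eps n\rceil$, let $T^\cJ_i=T_-$ for $i\in\cJ$ and $T_i^\cJ=T_i$ otherwise. Define
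\[
H^\cJ=\lambda I+\frac1n\sum_iT_i^\cJ\otimes x_ix_i^\T .
\]

\emph{Step 1: conditioning.} Condition on the $\omega_i$ and on the iterates up to time $t$. This reveals $AU^s$ for $s\le t$ and $A^\T P^s$ for $s\le t-1$. Let $\mathsf U$ be the column span of $U^1,\dots,U^t$, and $\mathsf V$ that of $P^0,\dots,P^{t-1}$. By \eqref{eq:AMP}, $A^\T\mathsf V\subset\mathsf U$. Gaussian conditioning \cite{Bol14} then shows that the restriction of $A$ to $\mathsf U^\perp$ has the law of $(I-\Pi_{\mathsf V})\tilde A$. Here $\tilde A$ is an independent standard Gaussian matrix and $\Pi_{\mathsf V}$ is the orthogonal projection.

Passing to subsequences, we may treat the state evolution limits as deterministic, and assume that the revealed part of $X$ has norm at most $C_0\sqrt n$. We claim that for every sequence $\cJ=\cJ_n$,
\begin{equation}\label{eq:claim}
\lambda_{\min}(H^\cJ)\ge\beta/2\quad\text{with conditional probability tending to one.}
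\end{equation}
We may assume that the joint empirical law of the rows and of $1_{i\in\cJ}$ converges. The limiting law $\nu$ of $T_i^\cJ$ is within total variation $\eps$ of the law of $T$, and it has an atom at $T_-$. Adding $o(n)$ indices to $\cJ$ only lowers $H^\cJ$, so we may also assume that $\{T_i^\cJ\}\to\operatorname{supp}\nu$ in Hausdorff distance.

By Proposition \ref{prop:MS} and the implicit function theorem, there is $S'=B'^{-1}\in\cP_-(\nu)$ with
\begin{equation}\label{eq:Sprime}
K_\nu(S')=(\beta-\lambda)I,\qquad\|S'-S\|\le C(\beta+\eps).
\end{equation}

\emph{Step 2: the fresh columns.} For $n\times k$ arrays write $\ip f{f'}=n^{-1}\sum_if_i^\T f_i'$, and let $T^\cJ$ and $B'$ act on rows. Put $\tilde H=(\lambda-\beta)I+n^{-1}\sum_iT_i^\cJ\otimes\tilde a_i\tilde a_i^\T$. By Proposition \ref{prop:MS}, $\tilde H$ is bounded below by a positive constant with high probability, and its matrix $S$ converges to $S'$. Let
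\[
\Pi=\frac1n(I\otimes\tilde A)\tilde H^{-1}(I\otimes\tilde A^\T),
\]
which has bounded norm. For any array $f$ that is independent of $\tilde A$ and has uniformly square integrable rows,
\begin{equation}\label{eq:iso}
\ip f{\Pi f}=\ip f{(B'+T^\cJ)^{-1}f}+o(1)\quad\text{in probability.}
\end{equation}
Indeed, by truncation we may take the rows of $f$ bounded. The diagonal blocks of $\Pi$ are the matrices $\Gamma_i$, and Lemma \ref{lem:res} shows that they give the right side. Multiplying the rows of $\tilde A$ by independent random signs preserves its law and leaves $\tilde H$ unchanged. Over these signs, the off-diagonal part has mean zero and variance $O(|\Pi|^2/n^2)=O(1/n)$.

Minimizing over $u'$ and applying \eqref{eq:iso} to $f=T^\cJ b+\mu$, we find that for all $u'$,
\begin{align}
&\ip{b+\tilde Au'}{T^\cJ(b+\tilde Au')}+2\ip\mu{\tilde Au'}+(\lambda-\beta)|u'|^2\nonumber\\
&\qquad\ge\min_w\big\{\ip{b+w}{T^\cJ(b+w)}+\ip w{B'w}+2\ip\mu w\big\}-o(1).\label{eq:fresh}
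\end{align}
The minimum over $u'$ and the minimum over $w$ are quadratic forms in $(b,\mu)$. So the bound holds uniformly over all $b,\mu$ whose columns are bounded linear combinations of the columns of $Z$, the $\Xi^s$ and the $P^s$.

\emph{Step 3: proof of \eqref{eq:claim}.} Let $|u|=1$. Write its upper block as $\dot M$ and its lower block as $\sum_{s=1}^tU^sc_s+u'$, where the columns of $u'$ lie in $\mathsf U^\perp$. By \eqref{eq:AMP},
\[
Xu=g+w_0+\tilde Au'-w_1,\qquad g=Z\dot M+\sum_s\Xi^sc_s,\quad w_0=\sum_sP^{s-1}c_s,\quad w_1=\Pi_{\mathsf V}\tilde Au'.
\]
The limiting Gram matrices in \eqref{eq:SE} are nonsingular. Hence the $c_s$ and the coefficients of $w_1$ are bounded for fixed $t$.

In the limiting law, decompose
\[
\sum_sc_s^\T\xi^s=Y^\T\xi^t+g^\perp,
\]
with $g^\perp\sim N(0,D)$ independent of $(\omega,\xi^t)$. By \eqref{eq:SE},
\begin{equation}\label{eq:gram}
\Big|\sum_sU^sc_s\Big|^2\to\Tr(Y^\T\Sigma Y+D),\qquad\frac1nw_0^\T w_0\to\frac{Y^\T\Sigma Y+D}\alpha,\qquad\frac1n(P^{t-1})^\T w_0\to\frac{\Sigma Y}\alpha .
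\end{equation}
In particular $|\dot M|,|Y|,|D|\le C$. Take $N$ from Lemma \ref{lem:Q} and set
\[
\mu_0=P^{t-1}N,\qquad b=g+w_0-w_1,\qquad\mu=B'(w_0-w_1)+\mu_0 .
\]
The columns of $\mu$ lie in $\mathsf V$, so $\ip\mu{\tilde Au'}=\ip\mu{w_1}$. Apply \eqref{eq:fresh} and substitute $e=w+w_0-w_1$. After expanding the squares and dropping the term $\ip{w_1}{B'w_1}\ge0$, we obtain
\begin{align*}
u^\T H^\cJ u-\beta\ge{}&\min_e\big\{\ip{g+e}{T^\cJ(g+e)}+\ip e{B'e}+2\ip{\mu_0}e\big\}\\
&-2\ip{\mu_0}{w_0}-\ip{w_0}{B'w_0}+(\lambda-\beta)\big(1-|u'|^2\big)-o(1).
\end{align*}

The minimum is taken row by row, so it converges to an expectation. Since $g$ is Gaussian in the limit and $\mu_0$ is bounded, replacing $T^\cJ$ by $T$ costs at most $C\sqrt\eps$. Replacing $p^{t-1}$ by $p^t$ in this expectation costs $o_t(1)$. The independent part $g^\perp$ then contributes $\Tr(\E[T(I+S'T)^{-1}]D)$. By \eqref{eq:gram} and \eqref{eq:Sprime}, the terms that contain $D$ add up to
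\[
\Tr\Big(\Big(\E[T(I+S'T)^{-1}]-\frac1\alpha B'+(\lambda-\beta)I\Big)D\Big)=O(\eps).
\]
By \eqref{eq:gram}, the other terms equal $\cQ(\dot M,Y;N)$ with $(B',\lambda-\beta)$ in place of $(B,\lambda)$. Their sum is at least $(c-C\beta-C\eps)|(\dot M,Y)|^2\ge0$. Thus $\lambda_{\min}(H^\cJ)\ge\beta-C\sqrt\eps-o_t(1)$, which proves \eqref{eq:claim}.

\emph{Step 4: all sets $\cJ$ at once.} On $\{\|\tilde A\|\le C_0\sqrt n\}$, the quantity $\lambda_{\min}(H^\cJ)$ is a $Cn^{-1/2}$-Lipschitz function of $\tilde A$. Extend it to a Lipschitz function on the whole space. By \eqref{eq:claim}, its median is at least $\beta/2$ for all $\cJ$ once $n$ is large. By Gaussian concentration, it falls below $\beta/4$ with probability at most $2e^{-c\beta^2n}$. For small $\eps$ a union bound shows that, with high probability, $H^\cJ\succeq\frac\beta4I$ for every $\cJ$.

If $|\Theta-\Theta^t|\le\rho$, then
\[
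\frac1n\sum_i\|\nabla^2\ell(\Theta^\T x_i;y_i)-T_i\|^2\le C\rho^2+o_t(1).
\]
Let $\cJ$ index the $\lceil\eps n\rceil$ largest terms of this sum. Since $\nabla^2\ell\succeq T_-$,
\[
\nabla^2\hR(\Theta)\succeq H^\cJ-C\eps^{-1/2}(\rho+o_t(1))I\succeq\frac\beta8I
\]
for small $\rho$ and large $t$.
\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
By \eqref{eq:grad} and Lemma \ref{lem:convex}, with high probability there is a critical point within $o_t(1)$ of $\Theta^t$. It is a $\gamma$-well for some $\gamma$ that does not depend on $t$. Fix a large $t$ and let $\cA=\Theta^t$, so that $\cA$ finds this well.

Redraw one sample, and suppose both design matrices have norm at most $C_0\sqrt n$. Since $p$ is bounded and Lipschitz, induction in \eqref{eq:AMP} shows that $P^s$ changes by $O(1)$ and $U^s$ by $O(n^{-1/2})$ in Frobenius norm. So $\cA$ is stable.

For each fixed $t'\ge t$, the iterate $\Theta^{t'}$ is close to $\Theta^t$, and therefore lies within $o_{t'}(1)$ of the same well. Hence the first two order parameters of the well converge to $(M,\Sigma)$. By Theorem \ref{thm:alg}, its order parameters approach a compact set of stable solutions. Only one solution has the given $(M,\Sigma)$, because the maximizer $B$ of $\cE$ is unique. So the third order parameter converges to $S$.
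\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:res}}\label{app}

Fix deterministic weights $T_i$ and $k\times k$ matrices $N_i$ with $|N_i|\le1$. Let $O$ be the open set of matrices $X$ with $\|X\|<2C_0\sqrt n$ and $H\succ\frac\gamma2I$. Denote the $d\times d$ blocks of $G$ by $G_{ab}$, and define a vector field on $O$ by
\[
F_i(X)=\frac1n\sum_{a,b}(N_i)_{ab}\,G_{ab}x_i,\qquad i\in[n].
\]
For $X,X'\in O$, the resolvent identity gives $|G-G'|\le Cn^{-1/2}|X-X'|$. So $F$ is $(C/n)$-Lipschitz on $O$. Moreover $|F|^2\le C$ and $|DF|^2\le nd\,(C/n)^2\le C$.

We have $\ip{x_i}{F_i}=\ip{N_i}{\Gamma_i}$ and
\[
\frac{\partial G}{\partial x_{ij}}=-\frac1nG\big(T_i\otimes(e_jx_i^\T+x_ie_j^\T)\big)G .
\]
The term $e_jx_i^\T$ contributes $-\ip{N_i}{ST_i\Gamma_i}$ to the divergence in $x_i$. The term $x_ie_j^\T$ contributes $O(|x_i|^2/n^2)$. Differentiating the explicit factor $x_i$ gives $\ip{N_i}S$. Therefore
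\[
\ip XF-\operatorname{div}F=\sum_{i=1}^n\ip{N_i}{(I+ST_i)\Gamma_i-S}+O(1).
\]
By Lemma \ref{lem:div}, for any fixed $\eta'>0$ and large $n$, the event that $X\in O$ and this sum exceeds $\eta'n$ has probability at most $2e^{-c\eta'^2n^2}$.

Take a union bound over all $(T_i,N_i)_{i\le n}$ with entries in fixed $\eta'$-nets. There are at most $e^{C(\eta')n}$ such choices. On $\{\|X\|\le C_0\sqrt n\}$, moving the $T_i$ to the net changes $H$ by at most $C\eta'$ in operator norm. If $H\succeq\gamma I$ and $\eta'$ is small, it changes $S$ and each $\Gamma_i$ by at most $C\eta'$. Optimizing over the $N_i$, we conclude that with probability at least $1-Ce^{-cn}$, for all weights with $H\succeq\gamma I$,
\[
\frac1n\sum_{i=1}^n\big|(I+ST_i)\Gamma_i-S\big|\le C\eta' .
\]
Finally, $(I+ST_i)\Gamma_i-S=S(S^{-1}+T_i-\Gamma_i^{-1})\Gamma_i$. When $\|X\|\le C_0\sqrt n$ and $\min_i|x_i|^2\ge d/2$, the matrices $S$ and $\Gamma_i$ are bounded below by $cI$. Choosing $\eta'$ small proves the lemma. \qed

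\end{document}
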